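\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Almost Quarter-Pinched Manifolds via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Petersen--Tao classification of almost quarter-pinched manifolds
without an injectivity radius estimate in odd dimensions and without the
classification of holonomy groups.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a more elementary proof of the following theorem of Petersen
and Tao \cite{PT}, which strengthened results of Berger \cite{Berger} and
Abresch and Meyer \cite{AMII}.

\begin{theorem}
\label{main} For each $n\geq 2$ there is $\varepsilon (n)>0$ such that every
complete simply connected Riemannian $n$-manifold with $1/4-\varepsilon
(n)\leq \sec \leq 1$ is diffeomorphic to a sphere or to another compact rank
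one symmetric space (CROSS).
\end{theorem}

Petersen and Tao apply the Ricci flow to a sequence of counterexamples and
pass to a limit. To obtain the limit they need the difficult odd-dimensional
injectivity radius estimate of Abresch and Meyer \cite{AMI}. To identify it
they quote the classification of Brendle and Schoen \cite{BSII}. That in turn
rests on a degenerate maximum principle of Bony type, Berger's list of
holonomy groups, Mok's solution of the generalized Frankel conjecture, and the
Chow--Yang theorem on quaternionic K\"{a}hler manifolds. A recent adaptation
to homotopy spheres \cite{LLY} uses the Petrunin--Tuschmann injectivity radius
estimate, and again Berger's list.

We keep the idea of flowing first and taking a limit afterwards, but use none
of the results just listed. The main observation is that, among curvature
tensors with $1\leq \sec \leq 4$, those of the projective spaces are
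\emph{farthest} from the tensor of constant curvature $5/2$. On the other
hand, when the holonomy is special, the convex hull of the parallel translates
of the curvature has such a tensor as its \emph{nearest} point. Hence the
convex hull is a single point, and the curvature is parallel. The argument
treats all holonomy groups at once and allows a small error in the pinching.
It is also local, so collapsing does no harm in odd dimensions.

Producing a symmetric space from a holonomy invariant curvature tensor is an
idea of Simons \cite{Simons}. Lemma \ref{null} is a local form of a result in
\cite[Section 3]{BSII}; see also \cite{Wilking}. We prove it with an
exponential barrier in the tradition of Hopf and Bony \cite{Bony}, chosen so
that no further curvature computation is needed. Local limits in tangent
spaces are a standard device in collapsing theory; see \cite{Glickenstein} for
the Ricci flow.

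Let $\Sigma $ be the compact set of unit bivectors $Y=z\wedge w$, with $z,w$
in the complexification of a Euclidean $n$-space, $n\geq 4$. We use the same
letter for the corresponding bundle over a manifold. The complex sectional
curvatures of an algebraic curvature tensor $A$ are
$A[Y]=A(z,w,\bar{z},\bar{w})$, the sign being such that real $Y$ give $\sec $.
The tensor $I$ of constant curvature $1$ has $I[Y]=1$. We write $A\geq 0$ if
$A[Y]\geq 0$ on $\Sigma $, and call $Y$ \emph{null} if $A[Y]=0$. For a unit
vector $v$, let $A_{v}$ be the Jacobi operator on $v^{\perp }$. Along a Ricci
flow we use Uhlenbeck's trick, so that $\Sigma $ is independent of time and
\begin{equation*}
\partial _{t}R=\Delta R+Q(R)
\end{equation*}
with $Q$ quadratic. Besides standard material on Riemannian geometry and the
Ricci flow \cite{Petersen}, \cite{CLN}, \cite{HamiltonII}, we quote four facts.

\begin{enumerate}
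\item[(A)] If $c\leq \sec _{A}\leq 4c$ for some $c>0$, then $A\geq 0$.

\item[(B)] If $A\geq 0$ and $Y$ is null, then $Q(A)[Y]\geq 0$.

\item[(C)] A closed manifold with $R[Y]>0$ for all $Y\in \Sigma $ is
diffeomorphic to a spherical space form.

\item[(D)] If every endomorphism $A(v,w)$, acting as a derivation,
annihilates $A$, then $A$ is the curvature tensor of a simply connected
symmetric space. If also $\sec _{A}$ is positive and not constant, this space
is $\mathbb{CP}^{m}$, $\mathbb{HP}^{m}$ $(m\geq 2)$ or $\mathbb{OP}^{2}$. In
that case $n$ is even, $A$ is Einstein, and for some $c>0$ every $A_{v}$ has
exactly the eigenvalues $c$ and $4c$.
\end{enumerate}

The first three make up the proof of the strict differentiable sphere theorem:
they are Section 4, Section 3 and Theorem 3 of \cite{BSI}, in the language of
\cite{NW}. See also \cite{Brendle}, and \cite{Wilking} for a short proof of
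(B). Fact (D) is due to \'{E}. Cartan; see \cite{Helgason} and
\cite[Chapter 3]{Besse}.

\section{Proof of Theorem \protect\ref{main}}

Dimensions $2$ and $3$ are covered by the Gauss--Bonnet theorem and by
\cite{HamiltonI}. Suppose the theorem is false for some $n\geq 4$. After
rescaling there are closed simply connected manifolds $(M_{i},g_{i})$, none
diffeomorphic to a sphere or CROSS, with $1-\varepsilon _{i}\leq \sec \leq 4$
and $\varepsilon _{i}\rightarrow 0$. Their Ricci flows $g_{i}(t)$ exist on a
common interval $[0,\tau ]$ with uniformly bounded curvature. By (C), no
$g_{i}(t)$ has positive complex sectional curvature.

We shall use (B) in the following form. If $Y$ minimizes $A[\,\cdot \,]$ on
$\Sigma $, with minimum $m$, then (B) applies to $A-mI$. As $Q$ is locally
Lipschitz,
\begin{equation}
Q(R)[Y]\geq -C\left( |R-A|+|m|\right) ,  \label{reaction}
\end{equation}
where $C$ depends only on $n$ and bounds for $|R|$ and $|A|$.

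As in \cite{PT} and \cite{Rong}, there is $C_{0}=C_{0}(n)$ such that
$g_{i}(t)$ satisfies
\begin{equation}
1-\varepsilon _{i}-C_{0}t\leq \sec \leq 4+C_{0}t,\qquad R[Y]\geq
-2\varepsilon _{i}e^{C_{0}t}.  \label{bounds}
\end{equation}
The sectional bounds follow from the maximum principle, because $Q(R)$ is
bounded. For the last bound let $\mu (t)$ be the minimum of $R[Y]$ over
$M_{i}$. Applying (A) to $R+2\varepsilon _{i}I$ gives $\mu (0)\geq
-2\varepsilon _{i}$. At a minimizer $(\Delta R)[Y]\geq 0$, so \eqref{reaction}
with $A=R$ gives $\mu ^{\prime }\geq -C|\mu |$ almost everywhere, and the
bound follows. We may assume $\varepsilon _{i}\leq 1/8$ and $C_{0}\tau \leq
1/8$. Then $1/2\leq \sec \leq 5$ throughout, and every smooth limit of the
flows on $(0,\tau )$ has
\begin{equation}
1-C_{0}t\leq \sec \leq 4+C_{0}t,\qquad R\geq 0.  \label{limit}
\end{equation}

Such limits are controlled by two lemmas, proved at the end of the section.
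Neither assumes completeness. We measure curvature tensors with the
$O(n)$-invariant Euclidean norm
\begin{equation*}
\Vert A\Vert ^{2}=\text{the mean of }\tfrac{1}{n-1}\operatorname{tr}
(A_{v}^{2})\text{ over all unit vectors }v.
\end{equation*}
This is a norm because the Jacobi operators determine $A$.

\begin{lemma}
\label{null} Let $g(t)$, $0<t<\tau $, be a Ricci flow with $R\geq 0$. At each
time, parallel transport takes null bivectors to null bivectors.
\end{lemma}

\begin{lemma}
\label{convex} Let $(N^{n},g)$ be connected with $1-\delta \leq \sec \leq
4+\delta $, where $0\leq \delta \leq 1/4$. Suppose that all parallel
translates of some $X\in \Sigma $ are null. Then $n$ is even, and there is a
parallel field $R_{0}$ of Einstein curvature tensors with $\Vert R-R_{0}\Vert
^{2}\leq 15\delta $ everywhere.
\end{lemma}

Granting these, we first show that $n$ is even. Put $t_{0}=\tau /2$, and
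choose $p_{i}\in M_{i}$ at which $g_{i}(t_{0})$ has a nonpositive complex
sectional curvature. Since $\sec \leq 5$, the exponential map of
$g_{i}(t_{0})$ is a local diffeomorphism on the unit ball of
$T_{p_{i}}M_{i}\cong \mathbb{R}^{n}$. Use it to pull back the whole flow. At
time $t_{0}$ the resulting metrics are written in normal coordinates. So on a
ball $N$ of fixed radius they are uniformly equivalent to the Euclidean
metric, and Shi's estimates bound all their coordinate derivatives. The flow
equation extends these bounds to compact subintervals of $(0,\tau )$ (see
\cite{HamiltonII} for both steps). By Arzel\`{a}--Ascoli, a subsequence
converges smoothly to a flow on $N$. This flow satisfies \eqref{limit} and has
a null bivector at the origin at time $t_{0}$. The two lemmas show that $n$ is
even.

Klingenberg's classical estimate for even dimensions now gives
$\operatorname{inj}g_{i}(t_{0})\geq \pi /\sqrt{5}$, and Myers' theorem bounds
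the diameters. By Hamilton's compactness theorem \cite{HamiltonII}, a
subsequence converges to a flow $g(t)$, $0<t<\tau $, on a closed manifold $M$
diffeomorphic to $M_{i}$ for large $i$. It satisfies \eqref{limit}. Since $M$
is not diffeomorphic to a sphere, (C) provides a null bivector at every time.
The lemmas, with $\delta =C_{0}t$, then show that the traceless Ricci tensor
$E$ satisfies $|E|^{2}\leq Ct$. On the other hand,
\begin{equation*}
(\partial _{t}-\Delta )|E|^{2}=-2|\nabla
E|^{2}+4R_{ikjl}E_{ij}E_{kl}+\tfrac{4}{n}\operatorname{scal}|E|^{2}\leq
C|E|^{2}.
\end{equation*}
Applying the maximum principle on $[s,t]$ and letting $s\rightarrow 0$ gives
$E=0$.

Thus every $g(t)$ is Einstein, by Schur's lemma, and the flow only rescales
the metric. As the curvature is bounded, $g(t)$ tends to a positive constant
multiple $g_{0}$ of $g(t_{0})$ as $t\rightarrow 0$. By \eqref{limit}, $g_{0}$
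has $1\leq \sec \leq 4$. It has the same connection and null planes as
$g(t_{0})$, so Lemma \ref{convex} with $\delta =0$ shows that its curvature is
parallel. Hence $(M,g_{0})$ is a simply connected symmetric space of positive
curvature, that is, a CROSS. This contradicts the choice of the $M_{i}$, and
only the lemmas remain to be proved.

\begin{proof}[Proof of Lemma \ref{convex}]
Let $X$ lie over $p$. Let $H$ be the holonomy group at $p$ and $\mathfrak{h}$
its Lie algebra. Transport the curvature tensors at all points of $N$ to $p$
along all paths, and let $K$ be the closed convex hull of the resulting
tensors. Then $K$ is compact and $H$-invariant, and every $A\in K$ satisfies
\begin{equation*}
1-\delta \leq \sec _{A}\leq 4+\delta ,\qquad A[X]=0,\qquad A(v,w)\in
\mathfrak{h}\text{ for all }v,w.
\end{equation*}
Indeed, these closed convex conditions hold for the transported tensors, the
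last by the easy half of the Ambrose--Singer theorem.

Let $R_{0}$ be the point of $K$ nearest to $\frac{5}{2}I$. It is unique, hence
$H$-invariant, and so extends to a parallel field on $N$. Since
$R_{0}(v,w)\in \mathfrak{h}$, these endomorphisms annihilate $R_{0}$. The
sectional curvature of $R_{0}$ is positive, and it is not constant because
$R_{0}[X]=0$. By (D), $n$ is even, $R_{0}$ is Einstein, and its Jacobi
operators have eigenvalues $c$ and $4c$.

Now $1-\delta \leq c$ and $4c\leq 4+\delta $, so both eigenvalues are at
distance \emph{at least} $\frac{3}{2}-4\delta $ from $\frac{5}{2}$. The Jacobi
eigenvalues of any $A\in K$ are at distance \emph{at most}
$\frac{3}{2}+\delta $ from $\frac{5}{2}$. Since $R_{0}$ is the nearest point
of a convex set, $\langle A-R_{0},R_{0}-\frac{5}{2}I\rangle \geq 0$. Therefore
\begin{equation*}
\Vert A-R_{0}\Vert ^{2}\leq \Vert A-\tfrac{5}{2}I\Vert ^{2}-\Vert
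R_{0}-\tfrac{5}{2}I\Vert ^{2}\leq (\tfrac{3}{2}+\delta
)^{2}-(\tfrac{3}{2}-4\delta )^{2}\leq 15\delta .
\end{equation*}
This applies to the curvature tensor at any point, transported to $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
Fix a time $t_{0}$ and a closed normal ball of $g(t_{0})$ with center $y$. Let
$r$ be the radial coordinate, scaled so that the ball is $\{r\leq 1\}$. Extend
$R(y,t_{0})$ by radial parallel transport to a time-independent field
$S\geq 0$ on the ball. It suffices to show that $S[X]=0$ whenever $X$ is null
at time $t_{0}$ and lies over a point with $r<1$. This proves the lemma for
short geodesics, hence for broken geodesics, and by approximation for all
paths.

Suppose instead that $S[X]=2a>0$. Put $b=\max_{\Sigma }S[\,\cdot \,]$, and
choose an integer $k\geq 1$ with $br^{2k}<a$ at the foot point of $X$. On the
compact set of pairs $(Y,t)$ with $r\leq 1$ and $|t-t_{0}|\leq \sigma $,
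consider
\begin{equation*}
\psi (Y,t)=S[Y]-a-br^{2k}-b(t-t_{0})^{2}/\sigma ^{2}.
\end{equation*}
It is positive at $(X,t_{0})$ and negative where $r=1$ or $|t-t_{0}|=\sigma $.
We take $\nabla $ and $\Delta $ of such functions by extending $Y$ parallel
along the $g(t)$-geodesics from its foot point. Choosing first $r_{0}>0$ and
then $\sigma >0$ small, we can arrange that
\begin{enumerate}
\item[(i)] where $r\leq r_{0}$ and $\psi >0$, we have $R[Y]\geq a/2$;

\item[(ii)] where $r\geq r_{0}$, we have $|\nabla \psi |\geq c$ for some
constant $c>0$.
\end{enumerate}
Here (i) holds because $R=S$ at $(y,t_{0})$. Property (ii) holds because
$\nabla _{\partial _{r}}S=0$ at time $t_{0}$, so that the radial derivative of
$\psi $ at that time is $-2kbr^{2k-1}$.

Given $\alpha \geq 1$, choose $\eta >0$ with $\eta \alpha e^{\alpha b}\leq
a/2$. The function
\begin{equation*}
F(Y,t)=R[Y]-\eta \left( e^{\alpha \psi (Y,t)}-1\right)
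\end{equation*}
is negative at $(X,t_{0})$. Let $(Y,t)$ be a minimum point of $F$, and put
$\beta =\eta \alpha e^{\alpha \psi (Y,t)}$. Since $F<0$ there, we have
$\psi >0$ and $0\leq R[Y]<\beta \leq a/2$. So the minimum point is interior,
and $r>r_{0}$ there by (i).

For $Y^{\prime }$ in the same fiber as $Y$, minimality and the convexity of
the exponential function give
\begin{equation*}
R[Y^{\prime }]-R[Y]\geq \eta \left( e^{\alpha \psi (Y^{\prime
},t)}-e^{\alpha \psi (Y,t)}\right) \geq \beta \left( S[Y^{\prime
}]-S[Y]\right) .
\end{equation*}
Thus $Y$ minimizes the complex sectional curvature of $A=R-\beta S$, and the
minimum has absolute value at most $(1+b)\beta $. By \eqref{reaction},
$Q(R)[Y]\geq -C\beta $. At the minimum point we conclude that
\begin{equation*}
0\geq (\partial _{t}-\Delta )F=Q(R)[Y]-\beta (\partial _{t}-\Delta )\psi
+\alpha \beta |\nabla \psi |^{2}\geq \beta (\alpha c^{2}-C^{\prime }),
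\end{equation*}
where $c$ and $C^{\prime }$ do not depend on $\alpha $ or $\eta $. This is
impossible for large $\alpha $. The lemma follows, and with it Theorem
\ref{main}.
\end{proof}

\end{document}
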